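\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title[On the HRR Field in Plane Strain]{On the Hutchinson--Rice--Rosengren Field\\ in Plane Strain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every hardening exponent $n>1$ we prove that, up to scaling, there is exactly one plane strain, mode I, Hutchinson--Rice--Rosengren crack-tip field with nonnegative hoop stress. For large $n$ uniqueness holds without the sign condition. As $n\to\infty$ the stress converges to the Prandtl field, and we find the limiting strain explicitly.
\end{abstract}

\maketitle

\let\thefootnote\relax\footnotetext{\emph{Keywords:} HRR field, power-law material, $p$-Stokes system, shooting method.

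MSC2020: 34B15, 35J62, 74G70, 74R20.}

\section{Introduction}

This paper concerns the singular field at the tip of a crack in an incompressible power-law material in plane strain. In suitable units, the displacement $u$, its symmetric gradient $E$ and the stress $\sigma$ satisfy
\begin{equation}\label{pde}
\operatorname{div}\sigma=0,\qquad E=|\sigma^D|^{n-1}\sigma^D .
\end{equation}
Here $\sigma^D$ is the trace-free part of the symmetric $2\times2$ matrix $\sigma$, $|\sigma^D|^2=\frac12\sigma^D:\sigma^D$, and $n>1$ is the hardening exponent. This is the $p$-Stokes system with $p=1+1/n$. The crack is the negative $x_1$-axis, and its faces carry no traction. We set
$$
\lambda=\frac1{n+1},\qquad \mu=\frac n{n+1}.
$$
The energy density is $W=2\mu|\sigma^D|^{n+1}$, and the integral
$$
J=\oint(W\nu_1-\sigma\nu\cdot\partial_1u)
$$
has the same value on all circles centered at the tip \cite{R}.

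A separable solution can have $J\ne0$ only if $W$ is homogeneous of degree $-1$. In polar coordinates it then takes the form
\begin{gather*}
(\sigma_{\theta\theta},\sigma_{r\theta},\sigma_{rr})=r^{-\lambda}(f,\tau,f+2s),\\
(u_r,u_\theta)=\lambda^{-1}r^{\lambda}(e,g),\qquad (E_{rr},E_{r\theta})=r^{-\mu}(e,\gamma),
\end{gather*}
where $f,\tau,s,e,g,\gamma$ depend only on $\theta$. System \eqref{pde} becomes
\begin{equation}\label{ode}
\begin{aligned}
f'&=-(1+\mu)\tau,\qquad & \tau'&=\lambda f-2\mu s,\\
g'&=-(1+\lambda)e, & e'&=\mu g+2\lambda\gamma,
\end{aligned}
\end{equation}
where $s$ and $\gamma$ are determined from $e$ and $\tau$ by
\begin{equation}\label{law}
(e,\gamma)=\rho^{n-1}(s,\tau),\qquad \rho=\sqrt{s^2+\tau^2}.
\end{equation}
Symmetry about the crack line (mode I) and the condition on the faces give
\begin{align}
\tau(0)&=g(0)=0,\label{bc0}\\
f(\pi)&=\tau(\pi)=0.\label{bcpi}
\end{align}
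We call a nontrivial solution $(f,\tau,e,g)\in C^1[0,\pi]$ of \eqref{ode}--\eqref{bcpi} an \emph{HRR profile}. It is \emph{tensile} if $f\ge0$. The problem is invariant under the scaling
\begin{equation}\label{scaling}
(f,\tau,s)\mapsto a(f,\tau,s),\qquad (e,g,\gamma)\mapsto|a|^{n-1}a(e,g,\gamma)\qquad(a\ne0).
\end{equation}

In the linear case $n=1$ every profile is a multiple of the one with $f=\cos^3(\theta/2)$ and $g=-\sin^3(\theta/2)$, so a single number determines the singular field. The use of $J$ as a fracture parameter assumes that the same is true for $n>1$. This is a uniqueness question for a nonlinear boundary value problem of fourth order.

\subsection{Previous Results}
The problem was formulated in 1968 by Hutchinson \cite{H} and by Rice and Rosengren \cite{RR}, who solved it numerically. The computed profiles are tensile. For large $n$ they resemble the Prandtl slip-line field of perfect plasticity,
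\begin{equation}\label{prandtl}
(f_\infty,\tau_\infty,s_\infty)=
\begin{cases}
(1+\pi+\cos2\theta,\ \sin2\theta,\ -\cos2\theta), & 0\le\theta\le\pi/4,\\
(1+\frac{3\pi}2-2\theta,\ 1,\ 0), & \pi/4\le\theta\le3\pi/4,\\
(1-\cos2\theta,\ -\sin2\theta,\ \cos2\theta), & 3\pi/4\le\theta\le\pi .
\end{cases}
\end{equation}
For this field Rice \cite{R} expressed $J$ and the crack opening as integrals of the shear strain over the middle sector, called the fan. The local equations of perfect plasticity leave the angular distribution of that strain undetermined. Shih \cite{Sh} computed the ratio of the opening to $J$ for finite $n$ and extrapolated it to $n=\infty$.

Knees \cite{K} justified the $J$-integral for weak solutions of power-law models. Stepanova \cite{St} studied separable solutions by expanding about $n=1$. Zhang, Fan and Wang \cite{ZFW} give a series solution of the HRR problem. Their abstract asserts that this solution converges, is unique, and reduces to the Prandtl field when $n=\infty$. We have had access only to the opening of that paper, and nothing below depends on it.

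\subsection{Main Results}
The first theorem gives uniqueness of the tensile profile and describes its shape.

\begin{theo}\label{unique}
Let $n>1$. Up to the scaling \eqref{scaling} with $a>0$, there is exactly one tensile HRR profile. It has the following properties.
\begin{enumerate}
\item It is real analytic on $[0,\pi]$, and $\rho>0$ there.
\item $f>0$ and $\tau>0$ on $(0,\pi)$.
\item $s(0)<0<s(\pi)$, and $s$ has exactly one zero, which lies in $(0,\pi/2)$.
\item The vertical displacement $u_2$ is strictly increasing in $\theta$. In particular, the crack opens.
\end{enumerate}
\end{theo}

For large $n$ the sign condition can be dropped.

\begin{theo}\label{large}
There is $n_0$ such that for $n\ge n_0$ every HRR profile is obtained from the tensile one by the scaling \eqref{scaling}.
\end{theo}

The third theorem identifies the strain which vanishing hardening selects in the fan. For $\pi/4\le\theta\le3\pi/4$ put $\Phi(\theta)=\int_{\pi/4}^\theta f_\infty$ and
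\begin{align}
g_\infty(\theta)&=\exp(\Phi(\theta))\Big(\frac1{\sqrt2}-\pi\int_{\pi/4}^\theta\exp(-\Phi(t))\sin t\,dt\Big),\label{ginf}\\
\Gamma_\infty(\theta)&=\pi(\cos\theta+f_\infty\sin\theta)+(1-f_\infty^2)\,g_\infty .\label{Gammainf}
\end{align}
Set $\Gamma_\infty=0$ on the rest of $[0,\pi]$. Let $\delta(r)=2u_2(r,\pi)$ denote the crack opening.

\begin{theo}\label{limit}
Normalize the tensile profile by $\rho(0)=1$. As $n\to\infty$,
$$
(f,\tau,s)\to(f_\infty,\tau_\infty,s_\infty)\quad\text{and}\quad \frac{2\gamma}n\to\Gamma_\infty
$$
uniformly on $[0,\pi]$. Moreover the following ratio, which does not depend on $r$, converges:
\begin{equation}\label{m}
\frac{J}{|\sigma^D(r,0)|\,\delta(r)}\longrightarrow m=\frac{\int_0^\pi\Gamma_\infty(\cos\theta+f_\infty\sin\theta)\,d\theta}{\int_0^\pi\Gamma_\infty\sin\theta\,d\theta}.
\end{equation}
\end{theo}

Theorem \ref{unique} also yields the statement that is used in fracture mechanics.

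\begin{cor}\label{corJ}
For every $n>1$ and every $J>0$ there is exactly one tensile HRR field whose $J$-integral equals $J$.
\end{cor}

\subsection{Remarks}
\begin{enumerate}
\item Numerical quadrature, which plays no part in the proofs, gives $m\approx2.20$. In terms of the tensile yield stress $\sigma_0=\sqrt3\,|\sigma^D|$ this reads $\delta\approx0.79\,J/\sigma_0$. The value extrapolated in \cite{Sh} is $0.78$.

\item The number $n_0$ comes from compactness and is not explicit. For $1<n<n_0$ we do not exclude further profiles whose hoop stress changes sign. We do not treat plane stress or mode II, nor the convergence of general solutions of \eqref{pde} to a separable one.

\item Existence follows from topological shooting (see \cite{HM}); the main point is uniqueness. We order the logarithmic derivatives of two profiles and contradict that order at the endpoint, as Llorente, Manfredi, Troy and Wu \cite{LMTW} do for the second order equation of separable $p$-harmonic functions. Here the order comes from two conservation laws, which reduce \eqref{ode} to a planar system that is monotone in suitable variables.
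\end{enumerate}

Section 2 derives the conservation laws and their consequences for signs. Theorem \ref{unique} and Corollary \ref{corJ} are proved in section 3, and Theorems \ref{large} and \ref{limit} in section 4.

\section{Sign information from two conservation laws}

For fixed $\tau$, the map $s\mapsto\rho^{n-1}s$ is increasing and onto, with derivative $\rho^{n-3}(ns^2+\tau^2)$. Hence $s$ and $\gamma$ are continuous functions of $(e,\tau)$, real analytic away from the origin. Also $s$ has the sign of $e$, $\gamma$ has the sign of $\tau$, and
$$
|s|\le|e|^{1/n},\qquad s\gamma=\tau e,\qquad se+\tau\gamma=\rho^{n+1}.
$$
Along any solution of \eqref{ode}, the function
$$
R=|f|^{n+1}+|\tau|^{n+1}+|e|^{1+1/n}+|g|^{1+1/n}
$$
satisfies $|R'|\le C(n)R$, because $\rho\le2R^\lambda$. So solutions extend to $[0,\pi]$, they are bounded in $C^1$ in terms of their initial data, and zero data give only the zero solution. On any compact interval where $\rho>0$, the solution is unique, analytic, and depends continuously on its data.

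\subsection{The conservation laws}
The first two identities below say that Eshelby's energy-momentum tensor (see \cite{BR}) is divergence free. This tensor is homogeneous of degree $-1$, so its flux across a ray is the same for all rays. We write
$$
v=e\sin\theta+g\cos\theta,\qquad h=\tau\sin\theta+f\cos\theta
$$
for the angular parts of the vertical displacement and the vertical traction.

\begin{lem}\label{conservation}
A solution of \eqref{ode}--\eqref{bc0} satisfies
\begin{align}
\tau e+fg&=c\sin\theta,\label{I}\\
2(\lambda\tau\gamma-\mu se)-\tau g-fe&=c\cos\theta,\label{K}
\end{align}
where $c=-e(0)\big(f(0)+2\mu s(0)\big)$. It also satisfies
\begin{align}
\tau v'&=\lambda\big(fv+2\mu\rho^{n+1}\sin\theta\big),\label{v}\\
e\,h'&=\mu\big(gh-2\lambda\rho^{n+1}\sin\theta\big).\label{h}
\end{align}
If \eqref{bcpi} holds as well, then $c=2\mu\rho(\pi)^{n+1}\ge0$.
\end{lem}

\begin{proof}
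The function $\lambda\tau\gamma-\mu se=\lambda\rho^{n+1}-se$ of $(e,\tau)$ has differential $\gamma\,d\tau-s\,de$ away from the origin. It is therefore $C^1$ in the whole plane. Let $I$ and $K$ be the left sides of \eqref{I} and \eqref{K}. From \eqref{ode} and $\lambda+\mu=1$ we get $I'=K$ and
\begin{align*}
K'&=(2\gamma-g)(\lambda f-2\mu s)-(2s+f)(\mu g+2\lambda\gamma)+3\tau e\\
&=-4s\gamma-fg+3\tau e=-I .
\end{align*}
Since $I(0)=0$ and $K(0)=c$, this proves \eqref{I} and \eqref{K}. The last assertion is \eqref{K} at $\theta=\pi$.

Eliminating $c$, we find
\begin{align}
2(\lambda\tau\gamma-\mu se)\sin\theta&=fv+\tau(g\sin\theta+e\cos\theta)\label{Cv}\\
&=gh+e(f\sin\theta+\tau\cos\theta).\label{Ch}
\end{align}
On the other hand, \eqref{ode} gives
$$
v'=\lambda(2\gamma\sin\theta-g\sin\theta-e\cos\theta),\qquad
h'=-\mu(2s\sin\theta+f\sin\theta+\tau\cos\theta).
$$
Multiplying by $\tau$ and $e$ respectively and using \eqref{Cv} and \eqref{Ch}, we obtain \eqref{v} and \eqref{h}.
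\end{proof}

\subsection{The initial value problem}
We shall shoot from the data
\begin{equation}\label{data}
f(0)=P\ge2\mu,\qquad \tau(0)=g(0)=0,\qquad e(0)=s(0)=-1,
\end{equation}
for which $c=P-2\mu\ge0$. Let $\theta_P$ be the first zero of $f$ in $(0,\pi]$, and put $\theta_P=\pi$ if there is none.

\begin{lem}\label{signs}
A solution with data \eqref{data} has the following properties.

\smallskip\noindent{\bf (a)} $\tau$, $v$ and $v'$ are positive on $(0,\theta_P)$. In particular, the solution is unique on $[0,\theta_P]$.

\smallskip\noindent{\bf (b)} If $0<\theta<\theta_P$ and $e\le0$ on $[0,\theta]$, then $g(\theta)>0$ and $\theta<\pi/2$.

\smallskip\noindent{\bf (c)} If $c>0$, then $e$ has at most one zero in $(0,\theta_P)$, and $e'>0$ there. If $c=0$, then $e<0$ on $[0,\theta_P)$ and $\theta_P\le\pi/2$.

\smallskip\noindent{\bf (d)} If $\theta_P<\pi$, then $\tau(\theta_P)>0$, so that $f$ changes sign at $\theta_P$.
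\end{lem}

\begin{proof}
{\bf (a)} We have $\tau'(0)=\lambda P+2\mu>0$, $v(0)=0$ and $v'(0)=\lambda>0$. By \eqref{v}, both $v$ and $v'$ stay positive as long as $f$ and $\tau$ do. At a first zero of $\tau$ in $(0,\theta_P)$, the left side of \eqref{v} would vanish and the right side would be positive.

{\bf (b)} The equation for $g$ gives $g(\theta)>0$. Then $v(\theta)>0$ forces $\cos\theta>0$.

{\bf (c)} At a zero of $e$ in $(0,\theta_P)$ we have $fg=c\sin\theta$. If $c>0$, then $g>0$ there, and so $e'=\mu g+2\lambda\gamma>0$. If $c=0$, a first zero of $e$ would contradict (b). Thus $e<0$, and (b) gives $\theta_P\le\pi/2$.

{\bf (d)} If $c>0$, then $\tau e=c\sin\theta_P\ne0$ at $\theta_P$. If $c=0$, then $\tau'=\lambda f-2\mu s>0$ on $(0,\theta_P)$.
\end{proof}

For $n=1$ the profile has $s(0)=0$. The next lemma rules this out for $n>1$.

\begin{lem}\label{degenerate}
Every solution with $f(0)=1$ and $\tau(0)=g(0)=e(0)=0$ has $f>0$ on $[0,\pi]$.
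\end{lem}

\begin{proof}
Here $c=0$. Since $\tau'(0)=\lambda$, both $\tau$ and $\gamma$ are positive for small $\theta>0$. So is
$$
e(\theta)=2\lambda\int_0^\theta\gamma(t)\cos\big(\sqrt{\mu(1+\lambda)}\,(\theta-t)\big)\,dt .
$$
Suppose that $f$ has a first zero $b\le\pi$. While $e>0$, the function $g$ is negative and decreasing. The identity $\tau e=-fg$ therefore keeps $\tau$ and $e$ positive on $(0,b)$, and $g(b)<0$. At $b$ we have $\tau e=0$ and, by \eqref{K}, $\tau(2\lambda\gamma-g)=2\mu se$. Hence $\tau(b)=e(b)=0$.

On $(0,b)$ put $\eta=f/\tau$, $\xi=-g/e=1/\eta$ and $T=\tau/s=\gamma/e$. These are positive, and
\begin{equation}\label{riccati}
\eta'=-(1+\mu)-\lambda\eta^2+2\mu\frac\eta T,\qquad \xi'=(1+\lambda)+\mu\xi^2-2\lambda T\xi .
\end{equation}
The function $D=\lambda\eta-\mu\xi$ tends to $+\infty$ at $0$ and to $-\infty$ at $b$. It satisfies
$$
D'=-1-D^2+2\lambda\mu\,\frac{(T-\eta)^2}{T\eta}.
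$$
Dividing \eqref{K} by $\tau e$ gives $2\lambda T-2\mu/T=\eta-1/\eta$. If $T=\eta$ at some point, this reads $(\lambda-\mu)(\eta+1/\eta)=0$, which is false for $n>1$. Thus $(\arccot D)'<1$ on $(0,b)$. Since $\arccot D$ goes from $0$ to $\pi$, we get $b>\pi$, a contradiction.
\end{proof}

\begin{lem}\label{normal}
After a scaling \eqref{scaling}, every HRR profile has data \eqref{data}. For a tensile profile the scaling has $a>0$, and $\theta_P=\pi$ and $c>0$.
\end{lem}

\begin{proof}
We know that $c\ge0$. If $f(0)=0$, then $c=-2\mu\rho(0)^{n+1}$, so all the data vanish and the profile is trivial. We may therefore scale so that $f(0)>0$. Now $s(0)>0$ would give $c<0$, and $s(0)=0$ would give $f(\pi)>0$ by Lemma \ref{degenerate}. So $s(0)<0$, and we can arrange that $s(0)=-1$. Then $P-2\mu=c\ge0$. The statement about tensile profiles follows from parts (d) and (c) of Lemma \ref{signs}.
\end{proof}

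\section{Shooting and comparison: Proof of Theorem \ref{unique}}

\subsection{Proof of Theorem \ref{unique} (Existence)}
The shooting sets are
$$
S_1=\{P\ge2\mu:\ \theta_P<\pi\},\qquad S_2=\{P\ge2\mu:\ f>0\text{ on }[0,\pi]\}.
$$

\begin{lem}\label{sets}
$S_1$ and $S_2$ are disjoint, nonempty and open in $[2\mu,\infty)$. Any $P\ge2\mu$ outside their union gives a tensile profile.
\end{lem}

\begin{proof}
The sets are clearly disjoint, and $2\mu\in S_1$ by Lemma \ref{signs}(c). For $P\in S_1$ we have $\rho>0$ on $[0,\theta_P]$ and $f'(\theta_P)<0$, so $S_1$ is open. For $P\in S_2$ we have $c>0$, and \eqref{K} gives $\rho(\pi)>0$. Thus $\rho>0$ on $[0,\pi]$, and $S_2$ is open.

Suppose that $S_2$ is empty. Scale the solutions by $a=1/P$ and let $P\to\infty$. They are bounded in $C^1[0,\pi]$, so a subsequence converges to a solution with the data of Lemma \ref{degenerate}. The limit $f$ has a zero in $[0,\pi]$, which contradicts that lemma.

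Finally let $P\notin S_1\cup S_2$. Then $c>0$, $f>0$ on $[0,\pi)$, $f(\pi)=0$ and $\tau(\pi)\ge0$. If $\tau(\pi)>0$, then $e(\pi)=0$ by \eqref{I}, and \eqref{K} gives $\tau g=c+2\lambda\tau\gamma>0$ at $\pi$. But $g(\pi)=-v(\pi)<0$ by Lemma \ref{signs}(a). Hence $\tau(\pi)=0$.
\end{proof}

Since $[2\mu,\infty)$ is connected, a tensile profile exists. Properties (1)--(4) follow from Lemma \ref{signs}(a) and the next lemma.

\begin{lem}\label{shape}
A tensile profile has $\rho>0$ on $[0,\pi]$ and $s(\pi)>0$. The function $e$ has exactly one zero $\theta_e$, and $\theta_e<\pi/2$. There is $\theta_g\in(\theta_e,\pi)$ such that $g>0$ on $(0,\theta_g)$ and $g<0$ on $(\theta_g,\pi]$. Finally, $h>0$ on $(0,\pi)$.
\end{lem}

\begin{proof}
Since $c>0$, Lemma \ref{conservation} gives $s(\pi)\ne0$. Since $-2\mu s(\pi)=\tau'(\pi)\le0$, we get $s(\pi)>0$. The statements on $\rho$ and $e$ now follow from Lemma \ref{signs}. The function $g$ increases on $[0,\theta_e]$ and then decreases strictly to $g(\pi)=-v(\pi)<0$. This gives $\theta_g$.

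On $(0,\theta_e]$ both terms of $h$ are positive. On $(\theta_e,\pi]$ we may divide \eqref{h} by $e$. The result is a linear equation for $h$ whose forcing term is negative on $(\theta_e,\pi)$. Integrating backward from $h(\pi)=0$ gives $h>0$.
\end{proof}

\subsection{Proof of Theorem \ref{unique} (Uniqueness)}
Suppose that there are two tensile profiles with data \eqref{data} and parameters $P_1<P_2$. We mark their components with the indices $1$ and $2$. The argument has three steps.

\medskip\noindent{\bf (Step I)} We pass to scale invariant variables and show that each enters the equation of the other monotonically (Lemma \ref{monotone}). This is where $v>0$ and $h>0$ are used.

\smallskip\noindent{\bf (Step II)} We show that the two profiles stay ordered on $(0,\pi)$ (Lemma \ref{order}). One of the variables has to be replaced when $g$ changes sign.

\smallskip\noindent{\bf (Step III)} We show that this order is incompatible with \eqref{bcpi}.

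\medskip
For a tensile profile and $0<\theta<\pi$, let $\alpha\in(-\pi/2,\pi)$ be the argument of the vector $(e,g)$. By Lemma \ref{shape} it is well defined and has the sign of $g$. Put
$$
y=\frac\tau f,\qquad x=\frac eg=\cot\alpha,\qquad w=-\frac{fg}{\tau e}=-\frac{\tan\alpha}y,\qquad Z=\frac sf,\qquad G=\frac\gamma g .
$$
We use $x$ and $G$ on $(0,\theta_g)$, where $G>0$. We use $w$ on $[\theta_g,\pi)$, where $0\le w<1$ because $1-w=c\sin\theta/(\tau e)$. From \eqref{ode} and \eqref{I} we get
\begin{align}
y'&=\lambda+(1+\mu)y^2-2\mu Z,\label{y}\\
x'&=\mu+(1+\lambda)x^2+2\lambda G,\label{x}\\
w'&=(1-w)\Big(\frac{1+\lambda}y-(1+\mu)wy-w\cot\theta\Big).\label{w}
\end{align}
To obtain \eqref{w}, differentiate $\log(1-w)$ and use
$$
(\tau e)'=c\cos\theta+(1+\mu)\tau g+(1+\lambda)fe .
$$
The right side of \eqref{w} is strictly decreasing in $y>0$.

\begin{lem}\label{monotone}
At any $\theta\in(0,\pi)$ the following hold.

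\smallskip\noindent{\bf (a)} If $y_2=y_1$ and $\alpha_2<\alpha_1$, then $y_2'<y_1'$.

\smallskip\noindent{\bf (b)} If $\alpha_2=\alpha_1>0$ and $y_2<y_1$, then $x_2'>x_1'$.

\smallskip\noindent{\bf (c)} The equalities $y_2=y_1$ and $\alpha_2=\alpha_1$ cannot both hold.
\end{lem}

\begin{proof}
Divide \eqref{Ch} by $fe\sin\theta$ and \eqref{Cv} by $\tau g\sin\theta$. Since $s\gamma=\tau e$, we get
\begin{align}
\frac{2\lambda y^2}Z-2\mu Z&=(y+\cot\theta)\tan\alpha+1+y\cot\theta &&\text{if }e\ne0,\label{Z}\\
2\lambda G-\frac{2\mu x^2}G&=\frac{x+\cot\theta}y+1+x\cot\theta &&\text{if }g>0.\label{G}
\end{align}
Here
$$
y+\cot\theta=\frac h{f\sin\theta}>0,\qquad x+\cot\theta=\frac v{g\sin\theta}>0 .
$$
The left side of \eqref{Z} is strictly decreasing in $Z$ on each of the half lines $Z<0$ and $Z>0$. The left side of \eqref{G} is strictly increasing in $G>0$.

{\bf (a)} The sign of $Z$ is that of $\cos\alpha$. If $\alpha_2\le\pi/2\le\alpha_1$, this already gives $Z_2>Z_1$. Otherwise $Z_1$ and $Z_2$ lie on the same half line and $\tan\alpha_2<\tan\alpha_1$, so $Z_2>Z_1$ by \eqref{Z}. Now apply \eqref{y}.

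{\bf (b)} By \eqref{G} we have $G_2>G_1$. Now apply \eqref{x}.

{\bf (c)} Suppose that both equalities hold. Scale the second profile with $a>0$ so that $f_2=f_1$ at $\theta$. This does not change $y$, $\alpha$, $Z$ or $G$, and it gives $\tau_2=\tau_1$. If $\alpha_1\ne\pi/2$, then $Z_2=Z_1$ by \eqref{Z}. Hence the values of $s$, of $e$ and of $g$ agree. If $\alpha_1=\pi/2$, then $e_2=e_1=0$ and $\gamma_2=\gamma_1=\tau_1^n$, and \eqref{G} gives $g_2=g_1$. In both cases the two profiles agree at $\theta$. Since $\rho>0$, they agree on $[0,\pi]$. The value of $s(0)$ then forces $a=1$, and so $P_1=P_2$, a contradiction.
\end{proof}

\begin{lem}\label{order}
Let $b$ be the zero of $g_1$ in $(0,\pi)$. Then $y_2<y_1$ and $w_2>w_1$ on $(b,\pi)$.
\end{lem}

\begin{proof}
Near $0$ we have $y=(\lambda+2\mu/P)\theta+O(\theta^2)$. The function $q=\tan\alpha=g/e$ vanishes at $0$ and satisfies
$$
q'=-(1+\lambda)-\mu q^2-2\lambda\frac\tau s\,q,\qquad \frac\tau s=-(\lambda P+2\mu)\theta+O(\theta^2).
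$$
It follows that
$$
q_2-q_1=-\tfrac23\lambda^2(1+\lambda)(P_2-P_1)\theta^3+O(\theta^4).
$$
Thus for small $\theta>0$ we have
\begin{equation}\label{first}
y_2<y_1\quad\text{and}\quad\alpha_2<\alpha_1 .
\end{equation}
Suppose that \eqref{first} first fails at a point of $(0,b)$. By Lemma \ref{monotone}(c), exactly one of the inequalities becomes an equality there. If it is the first, then $y_2'\ge y_1'$, contrary to Lemma \ref{monotone}(a). If it is the second, then $x_2>x_1$ just before that point. So $x_2'\le x_1'$, contrary to Lemma \ref{monotone}(b). Hence \eqref{first} holds on $(0,b)$. Parts (c) and (a) show in the same way that $y_2(b)<y_1(b)$.

Since $\alpha_2(b)\le\alpha_1(b)=0$, both $w_1$ and $w_2$ are defined on $[b,\pi)$, and $w_2(b)\ge0=w_1(b)$. If equality holds, then $w_2'(b)>w_1'(b)$ by \eqref{w}. So the asserted inequalities hold just to the right of $b$.

Suppose that they first fail at a point of $(b,\pi)$. Since $\tan\alpha=-wy$, Lemma \ref{monotone}(c) shows that only one becomes an equality. If $y_2=y_1$ and $w_2>w_1$, then $\alpha_2<\alpha_1$, and Lemma \ref{monotone}(a) gives $y_2'<y_1'$. If $w_2=w_1$ and $y_2<y_1$, then \eqref{w} gives $w_2'>w_1'$. Neither is possible at a first point of failure.
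\end{proof}

\noindent{\bf The Final Step (III).} For a tensile profile put $k=-g(\pi)/e(\pi)$ and $t=\pi-\theta$. By \eqref{ode} and \eqref{law},
$$
e=e(\pi)\big(1+\mu kt+O(t^2)\big),\qquad e=s^n\big(1+O(t^2)\big).
$$
Since $\mu/n=\lambda$, we get $s=s(\pi)\big(1+\lambda kt+O(t^2)\big)$. Integrating the equations for $\tau$ and $f$, we find
\begin{align*}
\tau&=2\mu s(\pi)\Big(t+\frac{\lambda k}2t^2+O(t^3)\Big),\\
f&=2\mu(1+\mu)s(\pi)\Big(\frac{t^2}2+\frac{\lambda k}6t^3+O(t^4)\Big).
\end{align*}
Therefore
$$
y=\frac2{(1+\mu)t}+\frac{\lambda k}{3(1+\mu)}+O(t),\qquad w=\frac{1+\mu}2\,kt+O(t^2).
$$
By Lemma \ref{order}, the first expansion gives $k_2\le k_1$ and the second gives $k_2\ge k_1$. So $k_1=k_2$, and the data of the two profiles at $\pi$ differ by a scaling with $a>0$. Since $\rho>0$ on $[0,\pi]$, the profiles differ by the same scaling. Then $y_1\equiv y_2$, which contradicts Lemma \ref{order}. Theorem \ref{unique} is proved. \qed

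\subsection{Proof of Corollary \ref{corJ}}
Scaling with $a>0$ multiplies $J$ by $a^{n+1}$, so it is enough to check that $J>0$. This follows from the interpretation of $J$ as an energy release rate \cite{R}.

Let $\tilde u,\tilde E,\tilde\sigma$ be the field translated by $(1,0)$. Since $W$ is a strictly convex function of the trace-free strain,
$$
\Delta=W(E)-W(\tilde E)-\tilde\sigma:(E-\tilde E)
$$
is nonnegative and not identically zero. The stress $\tilde\sigma$ is divergence free and has no traction on the longer crack. Integrate by parts in the disc $B_L$ slit along that crack. The tips contribute nothing, because the displacements are bounded and $\lambda,\mu<1$. We get
$$
\int_{B_L}\Delta=\int_{B_L}\big(W(E)-W(\tilde E)\big)-\int_{\partial B_L}\tilde\sigma\nu\cdot(u-\tilde u).
$$
By homogeneity, the two integrals on the right tend to $\oint W\nu_1$ and $\oint\sigma\nu\cdot\partial_1u$ as $L\to\infty$. Hence $J=\int_{\mathbb R^2}\Delta>0$. \qed

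\section{Large exponents: Proofs of Theorems \ref{large} and \ref{limit}}

In this section we consider arbitrary HRR profiles, normalized by \eqref{data}. No sign condition is imposed, and $C$ denotes constants independent of $n$. There are again three steps.

\medskip\noindent{\bf (Step I)} The profiles are bounded uniformly for large $n$ (Lemma \ref{bounds}).

\smallskip\noindent{\bf (Step II)} Their limits solve the equations of perfect plasticity and still satisfy the conservation laws (Lemma \ref{compact}).

\smallskip\noindent{\bf (Step III)} These conditions have only one solution (Lemma \ref{identify}).

\begin{lem}\label{bounds}
For large $n$, the functions $f,\tau,s,e,g$ and $\lambda\rho^n$ are bounded by $C$ on $[0,\pi]$.
\end{lem}

\begin{proof}
We first bound $P$. Let $b$ be the first zero of the product $ef$. By Lemma \ref{signs}, $b\le\pi/2$, and $e$ increases from $-1$ on $[0,b]$. So on this interval $-1\le s\le0$ and $0\le\tau'\le\lambda P+2$. Hence
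$$
\tau(b)\le\frac\pi2(\lambda P+2),\qquad P\le f(b)+\pi\tau(b).
$$
We claim that $f(b)\le7\tau(b)$ for large $n$. This is clear if $f(b)=0$. Otherwise $e>0$ on $(b,\theta_P)$, and there $\eta=f/\tau$ satisfies $\eta'\ge-2-\lambda\eta^2$, as in \eqref{riccati}. Also $\eta\to0$ at $\theta_P$. For $\theta_P<\pi$ this follows from Lemma \ref{signs}(d), and for $\theta_P=\pi$ from the expansions at $\pi$ in section 3. Integration gives
$$
\eta(b)\le\sqrt{2/\lambda}\,\tan\big(\pi\sqrt{2\lambda}\big),
$$
and the right side tends to $2\pi<7$. The claim follows. It yields $P\le18(\lambda P+2)$, so $P\le C$.

Next we write \eqref{K} as $2\lambda\rho^{n+1}=2se+\tau g+fe+c\cos\theta$. Treating the cases $\rho\ge1$ and $\rho<1$ separately, we find
\begin{equation}\label{rho}
2\lambda|\gamma|\le2\lambda\rho^n\le1+c+(2+|f|)|e|+|g| .
\end{equation}
On an initial interval where $|e|\le2^n$ we have $|s|\le2$, and so $|f|+|\tau|\le C$. On the same interval, \eqref{rho} and Gronwall's inequality give $|e|+|g|\le C$. For large $n$ this bound is less than $2^n$, so the interval is all of $[0,\pi]$.
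\end{proof}

Now take profiles $(f_j,\tau_j,e_j,g_j)$ with exponents $n_j\to\infty$. By Lemma \ref{bounds} they are uniformly Lipschitz. After passing to a subsequence, they converge uniformly to functions $(f,\tau,e,g)$ which satisfy \eqref{bc0}, \eqref{bcpi} and $e(0)=-1$. The constants $c_j$ converge to $c=f(0)-2\ge0$.

\begin{lem}\label{compact}
We have $|\tau|\le1$, and $\Gamma_j=2\lambda_j\gamma_j$ converges uniformly to a continuous function $\Gamma$. The limits have the following properties.

\smallskip\noindent{\bf (a)} $f'=-2\tau$, $g'=-e$ and $e'=g+\Gamma$.

\smallskip\noindent{\bf (b)} $\tau\Gamma\ge0$, and $\Gamma=0$ where $|\tau|<1$.

\smallskip\noindent{\bf (c)} Where $\tau=1$ we have $e+fg=c\sin\theta$ and $\Gamma=c\cos\theta+g+fe$.

\smallskip\noindent{\bf (d)} $\arcsin\tau$ is $2$-Lipschitz, and $\tau'=-2\sgn(e)\sqrt{1-\tau^2}$ where $e\ne0$.
\end{lem}

\begin{proof}
From $\rho_j^{n_j}\le Cn_j$ we get $\rho_j\le1+o(1)$. Hence $|\tau|\le1$ and
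\begin{equation}\label{sbound}
|s_j|\le\sqrt{1-\tau^2}+o(1)
\end{equation}
uniformly. Thus $|\tau'|\le2\sqrt{1-\tau^2}$ almost everywhere, which gives the first part of (d). On compact subsets of $\{e\ne0\}$, the inequality $\rho_j^{n_j}\ge|e_j|$ shows that $\rho_j\to1$ uniformly. So $s_j\to\sgn(e)\sqrt{1-\tau^2}$ uniformly on those sets. This proves (d). Since the $s_j$ are bounded, it also shows that $s_je_j\to|e|\sqrt{1-\tau^2}$ uniformly on $[0,\pi]$.

On a compact subset of $\{|\tau|<1\}$ the $\gamma_j$ are bounded. Indeed, $|\gamma_j|\le1$ where $\rho_j\le1$. Where $\rho_j>1$, the value $|s_j|$ is bounded below and $\gamma_j=\tau_je_j/s_j$. So $\Gamma_j\to0$ uniformly on such sets. By \eqref{K}, $\tau_j\Gamma_j$ converges uniformly on $[0,\pi]$, and hence $\Gamma_j$ converges uniformly on $\{|\tau|\ge1/2\}$ as well. Statements (a), (b) and (c) now follow by passing to the limit in \eqref{ode}, \eqref{I} and \eqref{K}.
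\end{proof}

We shall need an elementary inequality.

\begin{lem}\label{elementary}
For $0\le c\le\pi$ we have
$$
c\int_0^{\pi/4}\exp\big(t^2-(1+c)t\big)(\cos t+\sin t)\,dt<1 .
$$
\end{lem}

\begin{proof}
Let $\varphi(t)=\log(\cos t+\sin t)-t+t^2$. Then $\varphi(0)=\varphi'(0)=\varphi''(0)=0$, and on $[0,\pi/4]$ we have
$$
0\le\varphi'''=2\sec^2(\tfrac\pi4-t)\tan(\tfrac\pi4-t)\le4 .
$$
So $0\le\varphi\le\frac23t^3<\frac13$ and $\exp\varphi\le1+\frac32\varphi\le1+t^3$. The integrand is therefore at most $(1+t^3)\exp(-ct)$, and it suffices to show that
$$
c\int_0^{\pi/4}t^3\exp\big(c(\tfrac\pi4-t)\big)\,dt<1 .
$$
The left side increases with $c$. At $c=\pi$ it equals
$$
\frac6{\pi^3}\sum_{k\ge4}\frac{(\pi^2/4)^k}{k!}<\frac{18}{\pi^3}<1. \qedhere
$$
\end{proof}

\begin{lem}\label{identify}
We have $c=\pi$, $f=f_\infty$, $\tau=\tau_\infty$ and $\Gamma=\Gamma_\infty$. Moreover $e<0$ on $[0,\pi/4]$ and $e>0$ on $(\pi/2,\pi]$.
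\end{lem}

\begin{proof}
The letters (a)--(d) refer to Lemma \ref{compact}. Since $\tau(0)=\tau(\pi)=0$, (d) gives $|\tau|\le\tau_\infty$. Since $f(\pi)=0$, we get $f(0)=2\int_0^\pi\tau\le2+\pi$. Thus $0\le c\le\pi$.

\smallskip\noindent\emph{The interval $[0,\pi/4]$.} Here $\Gamma=0$ by (b), so $e=-\cos\theta$ and $g=\sin\theta$. Then (d) gives $\tau=\sin2\theta$, and $f(\pi/4)=1+c$.

\smallskip\noindent\emph{The interval $[\pi/4,\pi/2]$.} Let $b\in[\pi/4,\pi/2]$ be the largest number such that $\tau=1$ on $[\pi/4,b]$. On this interval put $t=\theta-\pi/4$. Then $f=1+c-2t$, and $g'=fg-c\sin\theta$ by (a) and (c). With $\Psi(t)=(1+c)t-t^2\ge0$, we obtain
\begin{equation}\label{gfan}
\sqrt2\,g=\exp(\Psi(t))\Big(1-c\int_0^t\exp(-\Psi(z))(\cos z+\sin z)\,dz\Big).
\end{equation}
By Lemma \ref{elementary}, $g>0$ on $[\pi/4,b]$.

We claim that $e(b)<0$ or $\Gamma(b)>0$. Suppose that $e(b)\ge0$. If $f(b)\ge0$, then $\Gamma(b)\ge g(b)>0$ by (c). If $f(b)<0$, then $c+|f(b)|\le\pi/2-1<0.6$, so $c|f(b)|\le0.09$. In this case \eqref{gfan} gives $g(b)\ge(1-c)/\sqrt2>0.28$, and at $b$ we have
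$$
\Gamma=c(\cos\theta+f\sin\theta)+(1-f^2)g\ge-0.09+0.64\cdot0.28>0 .
$$
This proves the claim.

If $e(b)<0$, then $\tau$ is nondecreasing near $b$ by (d). If $\Gamma(b)>0$, then $|\tau|=1$ near $b$ by (b). In either case $\tau=1$ slightly beyond $b$. Hence $b=\pi/2$ and $g(\pi/2)>0$.

\smallskip\noindent\emph{The interval $[\pi/2,\pi]$.} Since $\tau(\pi/2)=1$ and $\tau(\pi)=0$, (d) gives $\tau>-1$ here. So $\Gamma\ge0$ on all of $[0,\pi]$. By (a), the Cartesian components
$$
v_1=e\cos\theta-g\sin\theta,\qquad v=e\sin\theta+g\cos\theta
$$
satisfy $v_1'=\Gamma\cos\theta$ and $v'=\Gamma\sin\theta$. Thus $v\ge0$, and $v_1\le-g(\pi/2)<0$ on $[\pi/2,\pi]$. It follows that
$$
e=v_1\cos\theta+v\sin\theta>0\quad\text{on }(\pi/2,\pi].
$$
By (d), $\tau'=-2\sqrt{1-\tau^2}$ there. Together with $\tau(\pi)=0$, this forces $\tau=-\sin2\theta$ on $[3\pi/4,\pi]$ and $\tau=1$ on $[\pi/2,3\pi/4]$.

\smallskip
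We have shown that $\tau=\tau_\infty$. Hence $f=f_\infty$ and $c=\pi$. In the fan, $g'=f_\infty g-\pi\sin\theta$ and $g(\pi/4)=1/\sqrt2$, which gives \eqref{ginf}. Then (c) gives \eqref{Gammainf}. Outside the fan $\Gamma=0$ by (b).
\end{proof}

\subsection{Proof of Theorem \ref{large}}
If the theorem is false, there are exponents $n_j\to\infty$ and profiles with data \eqref{data} which are not tensile. Pass to a subsequence as above. By Lemma \ref{identify}, for large $j$ we have $f_j>0$ on $[0,3\pi/4]$ and $s_j>0$ on $[3\pi/4,\pi]$.

Fix such a $j$ and drop the index. By \eqref{ode},
$$
f''+\omega^2f=2\mu(1+\mu)s,\qquad \omega^2=\lambda(1+\mu)<1 .
$$
Since $f(\pi)=f'(\pi)=0$, we get
$$
f(\theta)=\frac{2\mu(1+\mu)}\omega\int_\theta^\pi s(t)\sin\big(\omega(t-\theta)\big)\,dt>0\qquad(3\pi/4\le\theta<\pi).
$$
So the profile is tensile, a contradiction. \qed

\subsection{Proof of Theorem \ref{limit}}
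The limit in Lemma \ref{identify} does not depend on the subsequence. Hence $f$, $\tau$ and $2\gamma/n=2\lambda\gamma/\mu$ converge uniformly as stated. On $[0,\pi/4]$ and on $[3\pi/4,\pi]$ the limit of $e$ does not vanish, so $s\to s_\infty$ uniformly there by the proof of Lemma \ref{compact}. In the fan $s\to0$ uniformly by \eqref{sbound}.

In polar components, $\partial_ru=r^{-\mu}(e,g)$ and $r^{-1}\partial_\theta u=r^{-\mu}(2\gamma-g,-e)$. Therefore
\begin{align*}
J=2\int_0^\pi\Big\{&\big(2\mu(\tau\gamma+se)-(f+2s)e-\tau g\big)\cos\theta\\
&+\big((f+2s)(2\gamma-g)-\tau e\big)\sin\theta\Big\}\,d\theta .
\end{align*}
The terms which do not contain $\gamma$ are bounded, and so
$$
\lambda J\to2\int_0^\pi\Gamma_\infty(\cos\theta+f_\infty\sin\theta)\,d\theta .
$$
On the other hand,
$$
\lambda\,|\sigma^D(r,0)|\,\delta(r)=2v(\pi)\to2\int_0^\pi\Gamma_\infty\sin\theta\,d\theta .
$$
The last integral is positive. Indeed $\Gamma_\infty\ge0$, and $\Gamma_\infty\equiv0$ would make the limits of $e$ and $g$ equal to $-\cos\theta$ and $\sin\theta$. That would violate Lemma \ref{compact}(c) at $\theta=3\pi/4$. Dividing the two limits gives \eqref{m}. \qed

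\end{document}
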